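\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[The negative Yamabe problem for conic metrics]{An elementary solution of the negative Yamabe problem for conic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jeffres and Rowlett that a conic metric with negative scalar curvature, whose link has the scalar curvature of the unit sphere, is conformal to exactly one conic metric with scalar curvature $-1$. The proof uses classical elliptic theory on compact sets and separation of variables. It dispenses with one of the original hypotheses and gives uniqueness in the entire conformal class. The resulting conic metric has polyhomogeneous coefficients. An example shows that the theorem must be read this way, since it is false if the coefficients are required to be smooth up to the boundary. The dimension is at least three throughout.
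\end{abstract}

\maketitle

\section{Introduction}

Every conformal class on a closed manifold contains a metric of constant scalar curvature. This is the outcome of work by Yamabe, Trudinger, Aubin and Schoen, surveyed in \cite{lp}. On a singular space one also wants the new metric to have the same kind of singularity as the old one. Jeffres and Rowlett \cite{jr} studied the simplest instance: \emph{can a conic metric be given constant scalar curvature by a conformal change which keeps it conic?} They treated negative scalar curvature by a monotone iteration between mollified barriers, carried out in weighted Sobolev spaces with the parametrix of \cite{edge}. Akutagawa and Botvinnik \cite{ab} and Akutagawa, Carron and Mazzeo \cite{acm} developed a more general variational theory, in which the solution is obtained from Sobolev inequalities and Moser iteration; its polyhomogeneity is \cite[Proposition 3.1]{acm}. Bahuaud and Vertman \cite{bv} reached the negative case, for a class of edge metrics, through heat kernel asymptotics and the Yamabe flow. For recent work in the positive case, see \cite{fm}.

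Let $X$ be the interior of a compact manifold with boundary $\pa X=Y^m$. The initial metrics in \cite{jr} can be written near $\pa X$ as
$$g=dx^2+x^2h(x),$$
where $h(x)$ is a smooth family of metrics on $Y$. Write $h_0=h(0)$, and let $S$ denote scalar curvature. Theorem 1 of \cite{jr} states that if $m\geq2$ and
\begin{equation}\label{eq:hyp}
S(g)<0 \textrm{ on } X,\qquad S(h_0)\equiv m(m-1),\qquad \operatorname{tr}_{h_0}h'(0)=0,
\end{equation}
then $g$ is conformal to a unique conic metric with scalar curvature $-1$.

The boundary regularity in this conclusion needs care. In \cite{jr}, conic metrics are defined with smooth coefficients, but conformal factors need only be polyhomogeneous, and the factor constructed there is asserted to be a constant plus $O(x^2)$. Our first result shows what cannot be expected.

\begin{prop}\label{prop:ex}
There is a smooth conic metric $g$ satisfying \eqref{eq:hyp} which is not conformal to any smooth conic metric with scalar curvature $-1$. Nor does any conformal factor which is a constant plus $O(x^2)$ at each end give $g$ scalar curvature $-1$.
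\end{prop}

We therefore keep the conditions by which \cite{jr} defines a conic metric, but allow polyhomogeneous coefficients (Definition \ref{def:conic}). With this necessary proviso we prove the whole theorem, and somewhat more.

\begin{theorem}\label{thm}
Let $g$ be a conic metric on $X$ with link $(Y^m,h_0)$, $m\geq2$. Suppose that $S(g)<0$ on $X$ and $S(h_0)\equiv m(m-1)$. Then exactly one metric on $X$ is conformal to $g$ and has scalar curvature $-1$. This metric is conic, with link $(Y,h_0)$. Its conformal factor is polyhomogeneous and tends to a positive constant at each component of $\pa X$.
\end{theorem}

The trace condition in \eqref{eq:hyp} is not needed, and $S(g)$ may tend to zero or be unbounded at $\pa X$.

The proof is short because it imposes no boundary condition. Uniqueness is one integration by parts, valid for all conformal factors. Both barriers are given by the single formula $ce^{k\rho}$, and the equation is solved only on compact sets. Boundedness of the solution then forces its expansion. We need no parametrix, Fredholm theory, heat kernel, or Sobolev inequality on the singular space. The facts we take for granted are the maximum principle, interior $W^{2,q}$ and Schauder estimates, solvability of the Dirichlet problem for $c-\Delta$, $c>0$, on a smooth compact domain \cite{gt}, and the basic theory of the Laplacian on the closed manifold $Y$.

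The individual techniques have precedents. The test function in the uniqueness proof is of the kind used by Brezis \cite{br} and Baras and Pierre \cite{bp}; for uniqueness on complete manifolds, see \cite{le}. From \cite{jr} we keep the idea of building barriers on the large positive Laplacian of the radial function. Monotone iteration \cite{sa} combined with exhaustion is standard for this equation \cite{am}, \cite{cm}. Extracting an expansion from the indicial operator goes back to Kondrat'ev \cite{ko} and is also the scheme of \cite{acm}. Normalizing a metric order by order is familiar from scattering theory \cite{js}. We prove each of these steps in the form in which it is used.

Conic metrics are defined in \S 2, which also gives a criterion for recognizing them. The model operator and the Yamabe equation are the subject of \S 3. We prove Theorem \ref{thm} in \S 4. The proof of Proposition \ref{prop:ex}, on which the theorem does not depend, is in \S 5.

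\section{Geometric preliminaries}

A \emph{collar} is a homeomorphism of $[0,x_0]_x\times Y_y$ onto a neighborhood of $\pa X$ which is the identity on $Y$ and a diffeomorphism for $x>0$. Put
$$s=\log x,\qquad D=\pa_s=x\pa_x.$$

\begin{defn}
For $\gamma\geq0$, let $\cA^\gamma$ be the space of smooth functions on $(0,x_0]\times Y$ which are $O(x^\gamma)$ together with all their derivatives in $(s,y)$. Let $\cF$ be the space of finite sums of terms $x^\sigma s^jb(y)$ with $\sigma>0$, $j\in\mathbb{N}_0$ and $b\in C^\infty(Y)$. Set
$$\cE^\gamma=\cF+\cA^\gamma,\qquad \cE=\bigcap_\gamma\cE^\gamma.$$
A tensor belongs to one of these spaces if its components in the coordinates $(s,y)$ do.
\end{defn}

Thus $\cE$ consists of the polyhomogeneous functions with positive real exponents. All these spaces are closed under products and derivatives, and each element of $\cE^\gamma$, $\gamma>0$, lies in some $\cA^\delta$, $\delta>0$. We use three further properties.
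\begin{itemize}
\item[(a)] $(\cE\cap\cA^\delta)\cdot(\R+\cE^\gamma)\subset\cE^{\gamma+\delta}$, as one sees by multiplying out.
\item[(b)] If $v\in\R+\cE^\gamma$ and $F$ is smooth near the closure of the range of $v$, then $F(v)\in\R+\cE^\gamma$, by the chain rule and Taylor's formula.
\item[(c)] If $\gamma>0$ and $\mu\neq\gamma$, then $D-\mu$ maps $\cE^\gamma$ onto itself. Indeed, $v=x^\mu\int x^{-\mu-1}F\,dx$ solves $(D-\mu)v=F$. For $F\in\cF$ take the elementary primitive. For $F\in\cA^\gamma$ integrate from $0$ if $\mu<\gamma$, and from $x_0$ if $\mu>\gamma$. When $\mu\leq0$, integration from $0$ serves in every case, and so gives a right inverse preserving $\cE\cap\cA^\gamma$.
\end{itemize}

\begin{defn}\label{def:conic}
A Riemannian metric $g$ on $X$ is \emph{conic}, with \emph{link} $(Y,h_0)$, if in some collar
\begin{equation}\label{eq:weak}
x^{-2}g=(1+\alpha)\,ds^2+2\beta\,ds+h,\qquad \alpha,\ \beta,\ h-h_0\in\cE,
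\end{equation}
where $\beta$ and $h$ are an $x$-dependent one-form and metric on $Y$, and
\begin{equation}\label{eq:exact}
\alpha=O(x^2),\qquad \beta=O(x).
\end{equation}
It is \emph{smooth conic} if the collar can be chosen so that, in addition, $\alpha$, $\beta$ and $h$ are smooth in $(x,y)$ up to $x=0$.
\end{defn}

\begin{remark}
Condition \eqref{eq:exact} says that $x^{-2}g$ is an exact b-metric in the sense of Melrose \cite{me}, and it is the defining condition in \cite{jr}. Every metric $dx^2+x^2h(x)$ as in \S 1 is smooth conic, with $\alpha=0$ and $\beta=0$.
\end{remark}

A conformal factor in $1+\cE$ preserves \eqref{eq:weak} but may destroy \eqref{eq:exact}. A change of collar restores it.

\begin{prop}\label{prop:collar}
A metric satisfying \eqref{eq:weak} is conic, with link $(Y,h_0)$. In fact, for any $N$ there is a collar in which \eqref{eq:weak} holds with $\alpha,\beta\in\cA^N$.
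\end{prop}

\begin{proof}
Fix $\delta>0$ with $\alpha,\beta,h-h_0\in\cA^\delta$. It suffices to show that $\alpha,\beta\in\cA^\gamma$, with $\gamma\geq\delta$, can be improved to $\alpha,\beta\in\cA^{\gamma+\delta}$ while $h-h_0$ stays in $\cA^\delta$. By (c), there are a function $\omega$ and a vector field $V$ tangent to $Y$, both in $\cE\cap\cA^\gamma$, such that
\begin{equation}\label{eq:gauge}
\alpha+2(D+1)\omega=0,\qquad \beta+d_y\omega+h_0(DV,\cdot)=0.
\end{equation}
Let $\Phi(s,y)=(s+\omega,\exp^{h_0}_yV)$. This map tends to the identity in $C^1$ as $s\to-\infty$, so for small $x$ it defines a new collar. In local coordinates $\Phi=\mathrm{id}+\zeta$, where $\zeta\in\cE$ and $\zeta-(\omega,V)\in\cA^{2\gamma}$. If $F\in\cA^\kappa$, Taylor's formula gives
$$F\circ\Phi-\sum_{|i|<l}\frac{\pa^iF}{i!}\,\zeta^i\in\cA^{\kappa+l\gamma}\qquad\textrm{for every } l.$$
It follows that $x^{-2}\Phi^*g=e^{2\omega}\Phi^*(x^{-2}g)$ again has the form \eqref{eq:weak}, and that $h$ changes by an element of $\cA^\gamma$. The new $\alpha$ and $\beta$ are the left sides of \eqref{eq:gauge}, up to terms in $\cA^{2\gamma}$ and the term $(h-h_0)(DV,\cdot)$. Hence they lie in $\cA^{\gamma+\delta}$.
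\end{proof}

\subsection{Curvature calculations}
Let $g$ be conic, and write $S=S(g)$, $\Delta=\operatorname{div}\operatorname{grad}$ for its Laplacian, and $G=x^{-2}g$. The conformal change $g=e^{2s}G$ gives
\begin{align*}
x^2\Delta&=\Delta_G+(m-1)\langle ds,d\,\cdot\,\rangle_G,\\
x^2S&=S(G)-2m\Delta_Gs-m(m-1)|ds|_G^2.
\end{align*}
The metric $G$ and its inverse agree modulo $\cE$ with the product $ds^2+h_0$ and its inverse. Hence, when $S(h_0)\equiv m(m-1)$,
\begin{equation}\label{eq:model}
x^2S\in\cE,\qquad x^2\Delta=I+R,\qquad I:=D^2+(m-1)D+\Delta_{h_0},
\end{equation}
where $R$ is an operator of order at most two in $(s,y)$ with coefficients in $\cE$. From now on, fix $\delta\in(0,1]$ such that $x^2S$ and the coefficients of $R$ lie in $\cA^\delta$.

\section{Analytic preliminaries}

The operator $I$ can be studied one boundary component at a time, so suppose for the moment that $Y$ is connected. Write the eigenvalues of $-\Delta_{h_0}$ as
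$$\lambda_j=\nu_j(\nu_j+m-1),\qquad 0=\nu_0<\nu_1\leq\nu_2\leq\cdots\to\infty.$$

\begin{prop}\label{prop:model}
Let $\gamma>0$ be different from every $\nu_j$. If $v\in\cA^0$ and $Iv\in\cE^\gamma$, then $v\in\R+\cE^\gamma$.
\end{prop}

\begin{proof}
Fix $\lambda>2\gamma(2\gamma+m-1)$. Projection onto an eigenfunction $\varphi_j$ commutes with $I$ and preserves our spaces. Since only finitely many $\lambda_j$ are less than $\lambda$, it is enough to treat two cases.

First let $v=w(x)\varphi_j(y)$. Then $(D-\nu_j)(D+\nu_j+m-1)w\in\cE^\gamma$, and two applications of (c) give
$$w\in c_1x^{\nu_j}+c_2x^{1-m-\nu_j}+\cE^\gamma.$$
Since $w$ is bounded, $c_2=0$. The function $x^{\nu_j}\varphi_j$ is constant if $j=0$ and lies in $\cF$ otherwise, so $v\in\R+\cE^\gamma$.

Now let $v(x,\cdot)$ take values in the space $H$ of smooth functions orthogonal to all $\varphi_j$ with $\lambda_j<\lambda$. Modulo $\cA^\gamma$, the function $Iv$ is a finite sum of terms $x^\sigma s^lb$ with $0<\sigma\leq\gamma$ and $b\in H$. We have
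\begin{equation}\label{eq:ind}
I(x^\sigma s^lb)=x^\sigma s^l\big(\Delta_{h_0}+\sigma(\sigma+m-1)\big)b+\textrm{lower powers of } s,
\end{equation}
and the operator in parentheses is invertible on $H$. Removing the highest powers of $s$ first, we can subtract from $v$ an $H$-valued element of $\cF$ so that $Iv\in\cA^\gamma$. Let $M(s)=\|v\|^2$, the norm being that of $L^2(Y,h_0)$, and let $T=D^2+(m-1)D-\lambda$. Then
$$TM=2\|Dv\|^2+2\langle v,Iv-\Delta_{h_0}v\rangle-\lambda M\geq\lambda\|v\|^2-2\|v\|\,\|Iv\|\geq-Cx^{2\gamma}.$$
By the choice of $\lambda$, $Tx^{2\gamma}$ is a negative multiple of $x^{2\gamma}$. Also $Tx^{1-m}=-\lambda x^{1-m}$. Thus there is a $B$ such that, for every $\eps>0$,
$$Z=M-Bx^{2\gamma}-\eps x^{1-m}$$
satisfies $TZ\geq0$, is negative at $x_0$, and tends to $-\infty$ as $x\to0$. At a positive maximum we would have $TZ<0$, so $Z\leq0$. Letting $\eps\to0$ gives $\|v\|=O(x^\gamma)$. The same estimate applies to each $D^i\Delta_{h_0}^lv$, since $D$ and $\Delta_{h_0}$ commute with $I$. Sobolev embedding on $Y$ now gives $v\in\cA^\gamma$.
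\end{proof}

\subsection{The Yamabe equation}
Put
$$n=m+1,\qquad a=\frac{m-1}{4m},\qquad p=\frac{n+2}{n-2}.$$
For smooth $u>0$, the metric $u^{p-1}g$ has scalar curvature $u^{-p}(Su-a^{-1}\Delta u)$. This equals $-1$ precisely when
\begin{equation}\label{eq:yam}
Pu:=\Delta u-aSu-au^p=0.
\end{equation}

\section{Proof of Theorem \ref{thm}}

\subsection{Uniqueness}
Let $g_1$ and $g_2=w^{p-1}g_1$ be conformal to $g$, both with scalar curvature $-1$. We compute in the metric $g_1$, for which \eqref{eq:yam} reads $\Delta w=a(w^p-w)$. Let $v=\max(w-1,0)$. The ratio $(w^p-w)/(w-1)^p$ has a positive lower bound for $w>1$, so $v\Delta w\geq cv^{p+1}$ with $c=c(n)>0$.

For a compactly supported Lipschitz function $\chi\geq0$, put $J=\int\chi^nv^{p+1}$. We integrate by parts, complete the square, and apply H\"older's inequality, noting that $p+1=2n/(n-2)$:
\begin{align*}
cJ&\leq-\int\chi^n|dv|^2-n\int\chi^{n-1}v\langle d\chi,dv\rangle\\
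&\leq\frac{n^2}{4}\int\chi^{n-2}v^2|d\chi|^2\leq\frac{n^2}{4}\,J^{\frac{n-2}{n}}\Big(\int|d\chi|^n\Big)^{\frac2n}.
\end{align*}
Hence $J\leq C(n)\int|d\chi|^n$. The last integral is conformally invariant, so we may evaluate it in the metric $G$, which is uniformly equivalent to $ds^2+h_0$. Let $\chi$ vanish for $s\leq-2L$, increase linearly to $1$ on $-2L\leq s\leq-L$, and equal $1$ on the rest of $X$. Then $J=O(L^{1-n})$, and letting $L\to\infty$ gives $v\equiv0$. Thus $g_2\leq g_1$, and by symmetry $g_1=g_2$.

\subsection{Barrier functions}
Let $\rho$ be a smooth function on $X$ equal to $x^\delta$ near $\pa X$; it is bounded. For constants $c>0$ and $k\in\R$,
\begin{equation}\label{eq:bar}
\frac{P(ce^{k\rho})}{ce^{k\rho}}=Q_k-a(ce^{k\rho})^{p-1},\qquad Q_k:=k\Delta\rho+k^2|d\rho|^2-aS.
\end{equation}
By \eqref{eq:weak} and \eqref{eq:model}, as $x\to0$,
$$x^{2-\delta}\Delta\rho\to\delta(\delta+m-1)>0,\qquad x^{2-\delta}|d\rho|^2\to0,\qquad x^{2-\delta}S=O(1).$$
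In particular $\Delta\rho\geq1$ outside a compact set, and there $Q_k\geq k$ for every $k>0$, because $S<0$. On that compact set, $Q_k\to-aS>0$ uniformly as $k\to0$. So $\inf_XQ_k>0$ for some small $k>0$. On the other hand, if $K$ is large then $Q_{-K}<0$ near $\pa X$, so $\sup_XQ_{-K}<\infty$. By \eqref{eq:bar}, for small $c>0$ the functions $\phi=ce^{k\rho}$ and $\psi=c^{-1}e^{-K\rho}$ satisfy
$$P\psi\leq0\leq P\phi,\qquad 0<\inf\phi\leq\phi\leq\psi\leq\sup\psi<\infty.$$

\subsection{Construction of the solution}
On the compact domain $X_\eps=X\setminus\{x<\eps\}$, choose $\Lambda>0$ so that $F(t)=\Lambda t-aSt-at^p$ is increasing for $0\leq t\leq\sup\psi$. Starting from $\phi_0=\phi$, solve
$$(\Lambda-\Delta)\phi_{i+1}=F(\phi_i)\ \textrm{ in } X_\eps,\qquad \phi_{i+1}=\phi\ \textrm{ on }\pa X_\eps.$$
Since $(\Lambda-\Delta)\phi\leq F(\phi)$ and $(\Lambda-\Delta)\psi\geq F(\psi)$, the maximum principle gives $\phi_i\leq\phi_{i+1}\leq\psi$ by induction. By interior estimates, the limit is a smooth solution of \eqref{eq:yam} in the interior of $X_\eps$. By the same estimates, a subsequence of these solutions converges locally smoothly as $\eps\to0$ to a function $u$ on $X$ with
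$$Pu=0,\qquad\phi\leq u\leq\psi.$$

It remains to see that $u^{p-1}g$ is conic. Near a component of $\pa X$, the equation is
\begin{equation}\label{eq:boot}
Iu=-Ru+ax^2Su+ax^2u^p.
\end{equation}
In the coordinates $(s,y)$, the operator $I+R$ is uniformly elliptic, and all coefficients in \eqref{eq:boot} are bounded with all their derivatives. Since $u$ lies between positive constants, interior $W^{2,q}$ and Schauder estimates on the cylinders $[s-1,s+1]\times Y$ give $u\in\cA^0$, after $x_0$ is decreased.

Suppose that $u\in\R+\cE^\gamma$ for some $\gamma\geq0$. By (a) and (b), the right side of \eqref{eq:boot} lies in $\cE^{\gamma+\delta}$. Proposition \ref{prop:model}, applied with an exponent in $(\gamma+\delta/2,\gamma+\delta)$ other than the $\nu_j$, gives $u\in\R+\cE^{\gamma+\delta/2}$. By induction,
$$u\in u_0+\cE$$
for a constant $u_0\geq\inf\phi>0$. By (b), $u^{p-1}g$ satisfies \eqref{eq:weak}, with the same $h_0$, once $x$ is replaced by $u_0^{(p-1)/2}x$. It is therefore conic by Proposition \ref{prop:collar}. \qed

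\section{Examples}

\subsection{A negative example}
The iteration in \cite{jr} seeks the solution as a constant plus $O(x^2)$, which leaves no room for the terms $x^{\nu_j}\varphi_j$ with $0<\nu_j<2$. We show that terms of low order do occur, and that no change of collar removes their effect.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Take $m=5$, so that $p=2$. Let $\kappa$ be the round metric on $\mathbb{S}^2$ with scalar curvature $20$, and let $\theta,z_1,z_2$ be $2\pi$-periodic coordinates on $\mathbb{T}^3$. On $X=(0,3)\times\mathbb{S}^2\times\mathbb{T}^3$ set
$$g=dx^2+f(x)^2\big(\kappa+d\theta^2+e^{2\eta}dz_1^2+e^{-2\eta}dz_2^2\big),\qquad\eta=\eta(x,\theta),$$
where $f>0$ is smooth and equals $\sinh x$ on $(0,1]$ and $\sinh(3-x)$ on $[2,3)$. The warped product formula gives
$$S=f^{-2}\big(20-10ff''-20(f')^2\big)-2|d\eta|^2,$$
and the first term is $-30$ for $x\notin[1,2]$. Choose $\eta=\eta_0(x)+\eta_1(x,\theta)$ as follows. The function $\eta_0$ vanishes for $x\leq1/2$, is constant for $x\geq5/2$, and is steep enough on $[1,2]$ to make $S<0$. The function $\eta_1\not\equiv0$ has compact support in $(1/4,1/2)\times(0,\pi)$. Then $g$ is smooth conic, \eqref{eq:hyp} holds at both ends, and $S=S_0(x)-2|d\eta_1|^2$ with $S_0$ bounded.

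Let $\tilde g=ug$ be the metric of Theorem \ref{thm}, the only conformal metric with scalar curvature $-1$. By uniqueness, $u$ is invariant under the isometries of $g$, so $u=u(x,\theta)$. On such functions $\Delta=f^{-5}\pa_xf^5\pa_x+f^{-2}\pa_\theta^2$. Put $u^*(x,\theta)=u(x,-\theta)$. On $\Omega=(0,3)\times(0,\pi)$,
\begin{equation}\label{eq:refl}
\frac{\Delta u}{u}-\frac{\Delta u^*}{u^*}=a\big(u-u^*-2|d\eta_1|^2\big).
\end{equation}
The quotient $u/u^*$ tends to $1$ at $\pa\Omega$. At an interior minimum of this quotient the left side of \eqref{eq:refl} is nonnegative, so $u\geq u^*$ there. Hence $w=u-u^*\geq0$ on $\Omega$, and $w\not\equiv0$ by \eqref{eq:refl}. Moreover $\Delta w\leq a(S_0+u+u^*)w\leq Cw$ with $C>0$. The strong maximum principle gives $w>0$ in $\Omega$.

The function $W(x)=\int_0^\pi w\sin\theta\,d\theta$ is therefore positive, tends to zero as $x\to0$, and for $x<1$ satisfies
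$$\big(\pa_x^2+5\coth x\,\pa_x-\sinh^{-2}x-C\big)W\leq0.$$
The same operator sends $x^{1/2}$ to $(5/4+o(1))x^{-3/2}$, which is positive for small $x$. By the maximum principle, $W\geq cx^{1/2}$ near $0$ for some $c>0$. Thus the least exponent $\sigma$ in the expansion of $u-u_0$ at $x=0$ satisfies $0<\sigma\leq1/2$. This proves the second assertion.

For $x<1/4$, write $\tilde g=r^2G_0$, where $r=\sqrt u\sinh x$ and $G_0=\sinh^{-2}x\,dx^2+h_0$. The metric $G_0$ is locally the product $\mathbb{S}^2\times\R^4$, so its Weyl tensor has constant nonzero norm. Suppose $\tilde g$ were smooth conic in some collar, with radial coordinate $t$. Then $t/r\to1$, since both functions are asymptotic to the $\tilde g$-distance from the tip. The squared norm of the Weyl tensor of $t^{-2}\tilde g=(r/t)^2G_0$ would be smooth up to $t=0$, and it is a positive multiple of $(t/r)^4$. So $\log(r/t)$ would be smooth and vanish at $t=0$, which implies $|d\log r|^2_{G_0}=1+O(t)$. In terms of $\ell=\frac12\log(u/u_0)\in\cE$, this says
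$$2D\ell+(D\ell)^2+(\pa_\theta\ell)^2=O(x).$$
But $2D\ell$ has a nonzero term with exponent $\sigma\leq1/2$, while the two squares have only exponents at least $2\sigma$. This contradiction proves the first assertion.
\end{proof}

\subsection{Positive examples}
The estimate $u=u_0+O(x^2)$ does hold if $g$ is smooth conic, $S$ is bounded, and $\lambda_1>2(m+1)$ on each component of the link. Otherwise the leading term $x^\sigma s^lb$ of $u-u_0$ would have $\sigma<2$, or $\sigma=2$ and $l>0$. The right side of \eqref{eq:boot} has no term of that order, because $R$ annihilates constants and has coefficients $O(x)$. By \eqref{eq:ind}, $b$ would be an eigenfunction of $-\Delta_{h_0}$ with eigenvalue $\sigma(\sigma+m-1)\in(0,2(m+1)]$, contrary to the assumption on $\lambda_1$.

\begin{thebibliography}{99}

\bibitem{ab} K. Akutagawa and B. Botvinnik, \emph{Yamabe metrics on cylindrical manifolds}, Geom. Funct. Anal. \textbf{13} (2003), 259--333.

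\bibitem{acm} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1039--1079; arXiv:1210.8054.

\bibitem{am} P. Aviles and R. McOwen, \emph{Conformal deformation to constant negative scalar curvature on noncompact Riemannian manifolds}, J. Differential Geom. \textbf{27} (1988), 225--239.

\bibitem{bv} E. Bahuaud and B. Vertman, \emph{Long-time existence of the edge Yamabe flow}, J. Math. Soc. Japan \textbf{71} (2019), 651--688; arXiv:1605.03935.

\bibitem{bp} P. Baras and M. Pierre, \emph{Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier \textbf{34} (1984), 185--206.

\bibitem{br} H. Brezis, \emph{Semilinear equations in $\R^N$ without condition at infinity}, Appl. Math. Optim. \textbf{12} (1984), 271--282.

\bibitem{cm} P. Chru\'sciel and R. Mazzeo, \emph{Initial data sets with ends of cylindrical type: I. The Lichnerowicz equation}, arXiv:1201.4937.

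\bibitem{fm} M. Freguglia and A. Malchiodi, \emph{Yamabe metrics on conical manifolds}, arXiv:2402.05927.

\bibitem{gt} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{jr} T. Jeffres and J. Rowlett, \emph{Conformal deformations of conic metrics to constant scalar curvature}, Math. Res. Lett. \textbf{17} (2010), 449--465. We refer to the version arXiv:2107.02100.

\bibitem{js} M. Joshi and A. S\'a Barreto, \emph{Recovering asymptotics of metrics from fixed energy scattering data}, Invent. Math. \textbf{137} (1999), 127--143.

\bibitem{ko} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{lp} J. Lee and T. Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

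\bibitem{le} M. C. Leung, \emph{Uniqueness of positive solutions of the conformal scalar curvature equation and applications to conformal transformations}, arXiv:dg-ga/9610014.

\bibitem{edge} R. Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991), 1615--1664.

\bibitem{me} R. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{sa} D. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\end{thebibliography}

\end{document}
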